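\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bB}{\mathbf{B}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Kadomtsev--Petviashvili equation: lump pattern at large order and large time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The one-constraint method gives lump solutions of the Kadomtsev--Petviashvili equation of every order $N$, and their large-time pattern is known for fixed $N$. We determine the pattern when $x,y,t$ grow in proportion to $N$. For general internal parameters, the solution and its mass density have weak limits given by a minimum problem in the unit disc. For the lump of maximal peak we prove that oscillations persist exactly where a spectral curve has positive genus, and that this region has radius of order $N^{2/3}|t|^{1/3}$ when $|t|/N$ is large.
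\end{abstract}

\maketitle

\section{Introduction}

The Kadomtsev--Petviashvili (KP) equation
\begin{equation}\label{KP}
(4u_t-12uu_x-u_{xxx})_x+3u_{yy}=0
\end{equation}
is a basic integrable model for weakly two-dimensional waves in fluids and plasmas. Its regular rational solutions are called lumps. Under the one-constraint, a family of high order lumps takes the form $u_N=|q|^2-1$, where $q$ is a rogue wave of order $N$ of the nonlinear Schr\"odinger (NLS) equation \cite{DM,OY,DLZ}.

In \cite{DLZ}, Dong, Ling and Zhang showed that, for fixed $N$ and $|t|\to\infty$, the solution $u_N$ splits into $N(N+1)/2$ first-order lumps. These lie at the roots of a Yablonskii--Vorob'ev polynomial dilated by a multiple of $t^{1/3}$. They left open the case where $t$ and $N$ are both large. The pattern theory has since been extended to general partitions and parameters by Yang and Yang \cite{YY1,YY2,YY3} and by Chakravarty and Zowada \cite{CZ}, again at fixed order.

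Results for large order concern the two ends of the evolution. Near the focusing point, the limit is the rogue wave of infinite order \cite{BLM}. In \cite{BM}, Bilman and Miller obtained the asymptotics for $x,y$ of size $N$ at the single time $t=0$, with all internal parameters zero. Only curves of genus zero occur there. At the other end, the large degree asymptotics of the Yablonskii--Vorob'ev polynomials \cite{BuM,BB} describe the pattern when $t\to\infty$ is taken before $N\to\infty$.

We treat the regime $(x,y,t)=N(X,Y,T)$, which lies between these two ends. Theorem \ref{thm1} gives the weak limits of $u_N$ and $u_N^2$ in the whole $(X,Y,T)$-space, for internal parameters of size up to $N$. Theorem \ref{thm2} locates the oscillatory part of the lump of maximal peak, and gives the large-order form of the $t^{1/3}$ law of \cite{DLZ}.

The proof uses a maximum principle in place of steepest descent, so the shape of the contours need not be known in advance. It draws on several established ideas: weak limits from a variational principle for the $\tau$ function \cite{LL}, root asymptotics of Pad\'e approximants \cite{GR}, harmonic maps to trees and segregated states \cite{W,GW,CTV}, the residue formula for isomonodromic $\tau$ functions \cite{JMU}, and the Whitham theory of KP \cite{K}. A different Dirichlet energy problem for NLS spectral curves is studied in \cite{BT}.

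Section \ref{sec2} rewrites the lump solutions as a Pad\'e problem. Section \ref{sec3} introduces the spectral curve and the minimum problem. Section \ref{sec4} states the results on the lump pattern, and the longer proofs are collected in the appendix.

\section{The lump solutions under one-constraint}\label{sec2}

Let $\D$ be the unit disc and $\ell=\log\frac{1+w}{1-w}$. For an odd holomorphic function $\theta$ on $\D$, write $\ee^{\theta(w)}=\sum_j e_jw^j$, with $e_j=0$ for $j<0$, and set
\[
\Delta_n[\theta]=\det_{1\le i,j\le n}\Big(\sum_{k\ge0}e_{2i-1-k}\,\overline{e_{2j-1-k}}\Big),\qquad \Delta_0=1 .
\]
The $N$-th order lump solution of \eqref{KP} is
\begin{equation}\label{uN}
u_N=\partial_x^2L,\qquad L=\log\Delta_N[\theta],\qquad
\theta=x\sinh\ell+\ii y\sinh2\ell+t\sinh3\ell+\alpha_N(w),
\end{equation}
where the odd holomorphic function $\alpha_N=\sum_k a_{2k+1}\ell^{2k+1}$ carries the internal parameters. This is the solution of \cite[Theorem 2 and the remarks after it]{DLZ}. Indeed, after the shift $x\to x-3t$, the entries of the determinant $\sigma_0$ there are generated by $\ee^{\theta(w)+\bar\theta(w')}/(1-ww')$, expanded in $\ell,\ell'$. Since $w=\tanh(\ell/2)$ is odd, expanding in $w,w'$ changes the determinant only by a constant factor.

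As a polynomial in $x$, $\Delta_N$ has constant leading coefficient. We can therefore integrate \eqref{KP} twice from $x=\infty$, which gives
\begin{equation}\label{bil}
6u_N^2=4L_{xt}+3L_{yy}-L_{xxxx}.
\end{equation}

Next we construct a Darboux matrix in the variable $w$. For $F$ in the Hardy space $\mathcal H$ of $\D$, let $l_j(F)$ be the coefficient of $w^{2j-1}$ in $F\ee^{\theta}$. Then $\Delta_n$ is the Gram determinant of the independent functionals $l_1,\dots,l_n$. Their common kernel $W$ has codimension $n$ and contains $w^{2n}\mathcal H$. Also $w^2W\subset W$, because $l_j(w^2F)=l_{j-1}(F)$ and $l_0=0$. So $W\ominus w^2W$ is two-dimensional and consists of polynomials.

Let $p=(p_1,p_2)^{\mathrm T}$ be an orthonormal basis of this space. The functions $w^{2k}p_i$, $k\ge0$, form an orthonormal basis of $W$. Their orthonormality means that
\[
\bR(w)=2^{-1/2}\big(p(w),\,p(-w)\big)
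\]
is unitary on $|w|=1$. Hence $\det\bR$ is a monomial with a coefficient of modulus one. Put
\begin{equation}\label{F}
F_1=p(w)\ee^{\theta},\qquad F_2=-p(-w)\ee^{-\theta},\qquad F_3=-F_1-F_2=-2d\,w^{2n+1}+\mathcal O(w^{2n+3}),
\end{equation}
where $d=l_{n+1}(p)\in\mathbb C^2$.

By \eqref{F}, the degree of $\det\bR$ is at least $2n+1$. On the other hand, $\det\bR$ divides $F(w)\tilde F(-w)-F(-w)\tilde F(w)$ for all $F,\tilde F\in W$. Taking $\tilde F=w^{2n+1}$, and for $F$ the Taylor polynomial of $\ee^{-\theta}$ of degree $2n$, shows that the degree is exactly $2n+1$. Finally, $\Delta_{n+1}/\Delta_n$ is the squared norm of $l_{n+1}|_W$, and this functional vanishes on $w^2W$. We have obtained the following.

\begin{proposition}\label{prop1}
In $\D$ we have $|p|\le\sqrt2$ and $|\det(F_i,F_j)|=2|w|^{2n+1}$ for $i\ne j$. Moreover
\[
\Delta_{n+1}/\Delta_n=|d|^2,\qquad |p(0)|\,|d|\ge1 .
\]
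\end{proposition}

\section{The spectral curve and the minimum problem}\label{sec3}

\subsection{The spectral curve}\label{sec31}
In this subsection $\alpha_N=0$, $n=N$ and $\nu=N+\frac12$. This is the completely polymerized lump of \cite{DLZ}, with peak $4N(N+1)$. Let $\Lambda=\cosh\ell=(1+w^2)/(1-w^2)$. The unit circle corresponds to the imaginary axis, and $w=0,\infty,\pm1$ correspond to $\Lambda=1,-1,\infty$. We have $w\partial_w=(\Lambda^2-1)\partial_\Lambda$ and
\begin{gather*}
\partial_j\theta=k_j\sinh\ell,\qquad k_x=1,\quad k_y=2\ii\Lambda,\quad k_t=4\Lambda^2-1,\\
f:=w\theta'=g\sinh\ell,\qquad g=x\Lambda+2\ii y(2\Lambda^2-1)+3t(4\Lambda^3-3\Lambda).
\end{gather*}
On the circle, $\theta$ is imaginary and $f$ is real.

Choose the basis $p$ so that $\bR(1)=\mathbb I$. Then $\bR$ is smooth in $(x,y,t)$, $\det\bR=w^{2\nu}$ and $\bR(-w)=\bR(w)\sigma_1$, where $\sigma_1,\sigma_3$ now denote Pauli matrices. The matrix $\Omega=w\bR^{-1}\bR'-\nu\mathbb I$ is traceless, and Hermitian on the circle. There $\Omega+\nu\mathbb I\ge0$, because $\bR$ is a contraction in $\D$. Thus
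\begin{equation}\label{Om}
\|\Omega\|\le\nu\qquad\text{on }|w|=1 .
\end{equation}

With $\Psi=w^{-\nu}\bR\ee^{\theta\sigma_3}$, define
\[
\bP=w\Psi'\Psi^{-1}=\bR(f\sigma_3+\Omega)\bR^{-1},\qquad \bB_j=(\partial_j\Psi)\Psi^{-1}.
\]
By \eqref{F}, near $w=0$ the matrix $\Psi$ is the product of an invertible holomorphic matrix, $w^{-\nu\sigma_3}$, and a constant matrix. So $\bP$ and $\bB_j$ are regular at $w=0$, where $\bP$ has eigenvalues $\pm\nu$. By reflection in the circle the same holds at $w=\infty$. Being rational and even in $w$, they are polynomials in $\Lambda$, with $\deg\bP\le4$. Their compatibility condition is
\begin{equation}\label{lax}
\partial_j\bP=[\bB_j,\bP]+(\Lambda^2-1)\partial_\Lambda\bB_j .
\end{equation}

Expand $\bS=\sinh\ell\;\bR\sigma_3\bR^{-1}=\Lambda\sigma_3+\sum_{k\ge0}\bS_k\Lambda^{-k}$ at $\Lambda=\infty$, and let the subscripts $+$ and $-$ denote the polynomial part and the remainder. Since $\partial_j\bR$ vanishes at $w=1$,
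\[
\bB_j=(k_j\bS)_+,\quad (\partial_j\bR)\bR^{-1}=-(k_j\bS)_-,\quad \partial_j\bS=[\bB_j,\bS],\quad \bS^2=(\Lambda^2-1)\mathbb I,\quad
\bS_0=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix}.
\]
This is the AKNS recursion. It expresses each $\bS_k$ as a polynomial in $q,\bar q$ and their $x$-derivatives, and it gives
\begin{equation}\label{nls}
q_y=\ii\big(q_{xx}+2(|q|^2-1)q\big).
\end{equation}

We now differentiate $L$. Let $\pi_1,\dots,\pi_N$ be an orthonormal basis of $W^\perp$. Comparing reproducing kernels gives
\[
\sum_i|\pi_i(w)|^2=\frac1{1-|w|^2}-\frac{|p(w)|^2}{1-|w|^4},
\]
which tends to $N+\Omega_{11}$ as $|w|\to1$. Since $\partial_jl_i(F)=l_i(F\partial_j\theta)$, the derivative of the Gram determinant is
\[
\partial_jL=2\re\sum_i\langle\pi_i\partial_j\theta,\pi_i\rangle
=2\re\Res_{w=0}\partial_j\theta\,\Omega_{11}\frac{\dd w}{w}
=-2\Res_{w=1}\partial_j\theta\,\Omega_{11}\frac{\dd w}{w}.
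\]
Here the pairing is that of Taylor coefficients. In the last step we used that the residues at $0,\infty$ are conjugate and those at $\pm1$ are equal. Writing $\Gamma=2\Omega_{11}/\sinh\ell=\sum_{k\ge1}\Gamma_k\Lambda^{-k}$, we get
\begin{equation}\label{Gam}
L_x=\Gamma_1,\qquad L_y=2\ii\Gamma_2,\qquad L_t=4\Gamma_3-\Gamma_1 .
\end{equation}
The identity $\partial_i(\bR^{-1}\bR')=\bR^{-1}\big((\partial_i\bR)\bR^{-1}\big)'\bR$ then gives
\begin{equation}\label{hess}
\partial_i\partial_jL=\Res_{\Lambda=\infty}\tr\big(k_j\bS\,\dd(k_i\bS)_-\big),\qquad\text{in particular}\quad u_N=\tr(\sigma_3\bS_1)=|q|^2-1 .
\end{equation}

Finally, the polynomial $h_N=-\det\bP$ equals $\nu^2$ at $\Lambda=\pm1$, and $h_N=f^2+2f\Omega_{11}+\mathcal O(1)$ at infinity. Therefore
\begin{equation}\label{hN}
h_N=\nu^2+(\Lambda^2-1)\big(g^2+(g\Gamma)_+\big).
\end{equation}

\subsection{The minimum problem}
Now let $\theta$ be any odd holomorphic function on $\D$, and put $H=\re\theta$ and $G=\log(1/|w|)$. For $\mu>0$ and real functions $b,c$ in the Sobolev space $H_0^1(\D)$, write $s=H+b$ and $\rho=\mu G+c$. Define
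\begin{equation}\label{E}
E(\mu,\theta)=\frac1{2\pi}\inf\Big\{\int_\D|\nabla b|^2+|\nabla c|^2\ :\ \rho\ge0,\ \ s\rho=0\ \text{ a.e.}\Big\}.
\end{equation}
The constraint says that $(s,\rho)$ takes values in a tripod, that is, three half-lines joined at a point. We write $\partial=\partial/\partial w$ and
\[
v_1=\rho+s,\qquad v_2=\rho-s,\qquad v_3=|s|-\rho .
\]

\begin{proposition}\label{prop2}
The infimum \eqref{E} is attained, and every minimizer has these properties.
\begin{itemize}
\item[(i)] Near $w=0$, $s=0$ and $c$ is harmonic.
\item[(ii)] The function $\varphi=(\partial s)^2+(\partial\rho)^2$ is holomorphic in $\D\setminus\{0\}$, and $|\nabla s|^2+|\nabla\rho|^2=4|\varphi|$.
\item[(iii)] On any coordinate rectangle for a variable $\xi$ with $\dd\xi^2=4\varphi\,\dd w^2$, the pair $(s,\rho)$ is a unit speed geodesic of the tripod with parameter $\re\xi$. In particular, for some ordering $(i,j,k)$ of $(1,2,3)$, the function $v_i=-v_j$ is harmonic there and $v_k=|v_i|$.
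\item[(iv)] $E$ is locally Lipschitz in $\mu$, $E(0+,\theta)=0$, and $\partial_\mu E=-2c(0)$ for almost every $\mu$.
\end{itemize}
\end{proposition}

\section{The lump pattern of large order}\label{sec4}

\subsection{General internal parameters}
The minimizer controls the ratio of consecutive determinants.

\begin{proposition}\label{prop3}
The minimizer in \eqref{E} is unique. If $\theta_N/N\to\theta$ locally uniformly in $\D$ and $n/N\to\mu>0$, then
\[
\frac1N\log\frac{\Delta_{n+1}[\theta_N]}{\Delta_n[\theta_N]}\longrightarrow-2c(0).
\]
\end{proposition}

Set $U_N(X,Y,T)=u_N(NX,NY,NT)$ and $\Phi_N(X,Y,T)=N^{-2}L(NX,NY,NT)$.

\begin{theorem}\label{thm1}
Suppose that $\alpha_N/N\to\alpha$ locally uniformly in $\D$. Then, locally uniformly in $\mathbb R^3$,
\[
\Phi_N\longrightarrow\Phi(X,Y,T):=E\big(1,\ X\sinh\ell+\ii Y\sinh2\ell+T\sinh3\ell+\alpha\big).
\]
Moreover $U_N\rightharpoonup\Phi_{XX}$ weakly in $L^2_{\rm loc}(\mathbb R^3)$, and
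\begin{equation}\label{mass}
U_N^2\rightharpoonup\tfrac16\,(4\Phi_{XT}+3\Phi_{YY})
\end{equation}
as Radon measures on $\mathbb R^3$.
\end{theorem}

The hypothesis holds, for instance, if a fixed finite set of the complex parameters $a_{2k+1}$ is used and each $a_{2k+1}/N$ converges.

\subsection{The completely polymerized lump}
From now on $\alpha_N=0$. In statements about the limit, $\theta$, $f$ and $g$ are evaluated at $(X,Y,T)$.

\begin{proposition}\label{prop4}
All $(x,y,t)$-derivatives of $L$ of order at least two are bounded uniformly in $N$ when $(X,Y,T)$ lies in a compact subset of $\{T\neq0\}$. On $\{T\ne0\}$ the following hold.
\begin{itemize}
\item[(i)] $\Phi\in C^{1,1}_{\rm loc}$ and $\Phi_N\to\Phi$ in $C^1_{\rm loc}$. The limit \eqref{mass} also holds on each fixed plane $T=\mathrm{const}$.
\item[(ii)] $N^{-2}h_N$ converges to the polynomial of degree eight
\begin{equation}\label{h}
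\begin{gathered}
h=1+(\Lambda^2-1)(g^2+C),\\
C=12T\Phi_X\Lambda^2+\ii(4Y\Phi_X-6T\Phi_Y)\Lambda+(X-6T)\Phi_X+2Y\Phi_Y+3T\Phi_T ,
\end{gathered}
\end{equation}
and the minimizer with $\mu=1$ satisfies $4w^2\varphi=h$.
\item[(iii)] If $(x_N,y_N,t_N)/N\to(X,Y,T)$, then a subsequence of $u_N(x_N+x,y_N+y,t_N+t)$ converges in $C^\infty_{\rm loc}(\mathbb R^3)$ to a finite-gap solution with the possibly singular curve $\eta^2=h(\Lambda)$. That is, the limit is $|q|^2-1$, and the AKNS matrices of $q$ admit a polynomial solution of $\partial_j\bP_\infty=[\bB_j,\bP_\infty]$ with $\bP_\infty^2=h\,\mathbb I$.
\end{itemize}
\end{proposition}

The polynomial $h$ is nonnegative on the imaginary axis, so its zeros of odd multiplicity come in pairs $\Lambda_0,-\bar\Lambda_0$. We define the \emph{lump region} by
\[
\LL=\{(X,Y,T):\ T\ne0,\ h\text{ has at least four zeros of odd multiplicity}\}.
\]
It is the set where the curve has positive geometric genus. It is open, because a perturbed polynomial has a zero of odd multiplicity near each such zero of $h$. Put $Z=X+3T+2\ii Y$.

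\begin{proposition}\label{prop5}
There are absolute constants $k,K>0$ with the following properties. Every point of $\LL$ satisfies $|Z|\le K(1+|T|^{1/3})$. Every point with $|T|\ge K$ and $|Z|\le k|T|^{1/3}$ belongs to $\LL$.
\end{proposition}

By Theorem \ref{thm1} and Proposition \ref{prop4}, $(U_N-\Phi_{XX})^2$ converges weak-$*$ in $L^\infty_{\rm loc}(\{T\neq0\})$ to
\[
\delta=\tfrac16(4\Phi_{XT}+3\Phi_{YY})-\Phi_{XX}^2 .
\]
Thus $\delta$ is the mass density carried by the oscillations, and $\delta=0$ is the dispersionless KP equation.

\begin{theorem}\label{thm2}
The pattern of the completely polymerized lump in $\{T\ne0\}$ consists of two parts.
\begin{itemize}
\item[(i)] Outside $\LL$, $\delta=0$ almost everywhere, and $U_N\to\kappa-1$ strongly in $L^2(\mathcal K\setminus\LL)$ for every compact $\mathcal K\subset\{T\neq0\}$. Here $\kappa=(\re\Lambda_0)^2$ if $\Lambda_0,-\bar\Lambda_0$ are the zeros of $h$ of odd multiplicity, and $\kappa=0$ if there are none.
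\item[(ii)] On each compact subset of $\LL$, $\delta$ is bounded below by a positive constant almost everywhere.
\end{itemize}
Hence the oscillations persist exactly in $\LL$, up to a null set. In the original variables, for $|t|\ge KN$, the section of $\LL$ at time $t$ lies between two discs centred at $x+3t+2\ii y=0$ whose radii are constant multiples of $N^{2/3}|t|^{1/3}$.
\end{theorem}

\begin{remark}
The theorems of \cite{DLZ,YY1,CZ} locate individual lumps, but their errors are not uniform in $N$, so they do not cover $t=NT$. The results of \cite{BM} are pointwise and include error terms. They are sharper than Theorem \ref{thm1} in their setting $t=0$, $\alpha_N=0$.
\end{remark}

\section{Discussions and conclusions}

We have described the one-constraint lumps in the joint limit of large order and large time. One minimum problem gives the mean field and the mass density for general parameters. For the completely polymerized lump, the peak of height $4N(N+1)$ has fallen to $\mathcal O(1)$ by the time $t=NT$, locally uniformly in $(X,Y)$. What remains is a mean field governed by the dispersionless KP equation outside a bounded region, with finite-gap oscillations inside that region.

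Some questions are not settled here. We obtain neither the phases of the local finite-gap solutions nor a rate of convergence. Theorem \ref{thm2} is proved only for $\alpha_N=0$. We also expect, but have not proved, that the sections of $\LL$ rescaled by $|T|^{-1/3}$ converge to the curvilinear triangle of \cite{BuM,BB}.

\section*{Appendix}

\noindent\textbf{\emph{Proof of Proposition \ref{prop2}.}}
For small $r$, take $c=-\mu\min(G,\log\frac1r)$ and $b=-\chi H$, where $\chi$ is a standard cutoff equal to $1$ on $|w|\le r$ and to $0$ on $|w|\ge2r$. This pair is admissible. Since $H(0)=0$, it gives $E\le\mu^2\log\frac1r+\mathcal O(r^2)$. So $E$ is finite, and the choice $r=\mu$ shows that $E(0+,\theta)=0$. The constraints are preserved under convergence almost everywhere, so the direct method gives a minimizer.

(i) Since $c\in H^1$, its mean on $|w|=r$ is $\mathcal O(\sqrt{\log(1/r)})$. Its oscillation on that circle is at most $1$ for a set of radii of positive measure in every interval $(0,r_0)$. So there is a small circle on which $\rho>0$, and hence $s=0$. Inside this circle, replace $b$ and $c$ by their harmonic extensions. Then $s=0$ there, and $\rho>0$ by the minimum principle. The new pair is admissible, and it has smaller energy unless it equals the old one.

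(ii) As $H$ and $G$ are harmonic in $\D\setminus\{0\}$, the map $(s,\rho)$ locally minimizes the Dirichlet energy there among maps to the tripod. Variations of the independent variable give $\bar\partial\varphi=0$ in distributions, so $\varphi$ is holomorphic. At almost every point one of $\nabla s,\nabla\rho$ vanishes, which gives the formula for $|\varphi|$. In particular $s,\rho$ are locally Lipschitz off $0$. By (i), $4w^2\varphi\to\mu^2$ at $0$, so the zeros of $\varphi$ are isolated.

(iii) In the coordinate $\xi$, the nonvanishing gradient is $(\pm1,0)$ almost everywhere. So $(s,\rho)$ is a unit speed path depending only on $\re\xi$. Where the path is away from the vertex, its distance to the vertex is harmonic, hence linear, and cannot vanish at both ends of an interval. The path therefore meets the vertex at most once. If it returned along the same leg, harmonic replacement in a small disc would lower the energy. So it is a geodesic.

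(iv) For $\lambda>0$, the pair $(b,\lambda c)$ is admissible for $\lambda\mu$. Thus
\[
2\pi E(\lambda\mu,\theta)\le\|\nabla b\|^2+\lambda^2\|\nabla c\|^2,
\]
with equality at $\lambda=1$. It follows that $E$ is locally Lipschitz, and that $\pi\mu\,\partial_\mu E=\|\nabla c\|^2$ wherever $E$ is differentiable. Take $\chi$ as above, supported where $c$ is harmonic. The variation $\rho\to(1+\epsilon(1-\chi))\rho$ gives $\int\nabla c\cdot\nabla((1-\chi)\rho)=0$, and harmonicity gives $\int\nabla c\cdot\nabla(\chi\rho)=0$. Adding them, we get $\|\nabla c\|^2=-\mu\int\nabla c\cdot\nabla G=-2\pi\mu\,c(0)$. \qed

\medskip
\noindent\textbf{\emph{Proof of Proposition \ref{prop3}.}}
We begin with an observation. Suppose that $v_1,v_2,v_3$ have the local form of Proposition \ref{prop2}(iii), and that $V_1,V_2,V_3$ are subharmonic with $V_k\le\max(V_i,V_j)$ for every ordering $(i,j,k)$. Then
\begin{equation}\label{M}
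M=\max_{j}\,(V_j-v_j)\quad\text{is subharmonic.}
\end{equation}
Indeed, with the ordering in Proposition \ref{prop2}(iii) we have $v_k\ge v_i,v_j$. So $M=\max(V_i-v_i,V_j-v_j)$, and $v_i,v_j$ are harmonic.

Now fix a minimizer, and form $p$ and $F_j$ from $\theta_N$ and $n$. The functions
\[
\tfrac1N\log|p(w)|,\qquad \tfrac1N\log|p(-w)|,\qquad \tfrac1N\log|w^{-2n-1}F_3|
\]
are subharmonic in $\D$ and locally uniformly bounded above. Let $\psi_1,\psi_2,\psi_3$ be the upper semicontinuous regularizations of their upper limits. By the Brelot--Cartan theorem \cite[\S3.4]{R}, each is subharmonic or identically $-\infty$. Also $\psi_1,\psi_2\le0$. Put
\[
V_1=\psi_1+H+\mu G,\qquad V_2=\psi_2-H+\mu G,\qquad V_3=\psi_3-\mu G .
\]
These are the regularized upper limits of $\frac1N\log|F_j|+\mu G$. The relation $F_1+F_2+F_3=0$ and Proposition \ref{prop1} give
\begin{equation}\label{VV}
V_k\le\max(V_i,V_j),\qquad V_i+V_j\ge0 .
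\end{equation}
By \eqref{M}, $M$ is subharmonic away from $0$ and the zeros of $\varphi$. These zeros are removable, since $M$ is bounded above near them. Near $0$ we have
\[
M=\max(\psi_1+H-c,\ \psi_2-H-c,\ \psi_3+c),
\]
which is subharmonic. So $M$ extends to a subharmonic function in $\D$.

Next, $V_1-v_1=\psi_1-b-c$ and $V_2-v_2=\psi_2+b-c$. By \eqref{VV}, $V_3-v_3$ exceeds their maximum by at most $2\rho$. Hence
\[
M\le|b|+3|c|+2\mu G .
\]
The means of the right side over $|w|=r$ tend to $0$ as $r\to1$, because $b,c\in H_0^1$. The Poisson inequality gives $M\le0$.

At $w=0$ this says that
\[
\limsup\tfrac1N\log|p(0)|\le c(0),\qquad \limsup\tfrac1N\log|d|\le-c(0).
\]
Since $|p(0)||d|\ge1$, we conclude that $\frac1N\log|d|\to-c(0)$, which is the stated limit.

At almost every point, one $v_j$ is negative and the other two equal $-v_j$. Then $M\le0$ and \eqref{VV} force
\begin{equation}\label{Vv}
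V_i=v_i\quad\text{a.e.},\qquad i=1,2,3 .
\end{equation}
The $V_i$ do not depend on the chosen minimizer, so it is unique. \qed

\medskip
\noindent\textbf{\emph{Proof of Theorem \ref{thm1}.}}
Let $\theta_N/N\to\theta$ locally uniformly. With $n=\lfloor\mu N\rfloor$,
\[
\frac1{N^2}\log\Delta_N[\theta_N]=\int_0^1\frac1N\log\frac{\Delta_{n+1}}{\Delta_n}\,\dd\mu .
\]
The integrand is uniformly bounded. Indeed, $|d|\ge2^{-1/2}$ by Proposition \ref{prop1}, and Cauchy's estimate on $|w|=\frac12$ gives $|d|\le\ee^{\mathcal O(N)}$. By Propositions \ref{prop3} and \ref{prop2}(iv), the integral tends to $E(1,\theta)$.

Applying this along any convergent sequence of points $(X,Y,T)$ shows that $\Phi_N\to\Phi$ locally uniformly. Hence $U_N=\partial_X^2\Phi_N$ converges in distributions. By \eqref{bil},
\begin{equation}\label{bil2}
6U_N^2=4\partial_X\partial_T\Phi_N+3\partial_Y^2\Phi_N-N^{-2}\partial_X^4\Phi_N ,
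\end{equation}
so $U_N^2$ also converges in distributions. Positivity turns this into convergence of measures and bounds $U_N$ in $L^2_{\rm loc}$. \qed

\medskip
\noindent\textbf{\emph{Proof of Proposition \ref{prop4}.}}
By \eqref{Om}, $\|\bP\|\le|f|+\nu$ for $\Lambda\in[-\ii,\ii]$. So the coefficients of the quartic $\bP/N$ are locally bounded in $(X,Y,T)$. At infinity $\bP=g\bS+\mathcal O(1)$, and $g$ has leading coefficient $12t$. Hence $\bS_0,\bS_1,\bS_2$, and with them $\bB_x,\bB_y,\bB_t$, are polynomials in $X,Y,T,T^{-1}$ and the coefficients of $\bP/N$. Thus \eqref{lax} is a closed polynomial system in bounded quantities, and all derivatives of $\bP/N$ and $q$ are bounded. By \eqref{hess}, so are the derivatives of $L$ of order at least two.

The Hessian of $\Phi_N$ is therefore locally bounded, and (i) follows from Theorem \ref{thm1} and \eqref{bil2}. Formula \eqref{h} follows from \eqref{Gam} and \eqref{hN}. Part (iii) follows from the Arzel\`a--Ascoli theorem after dividing \eqref{lax} by $N$.

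It remains to prove $4w^2\varphi=h$. Pass to a subsequence along which $\bP/N$ converges. On a small disc close to $w=0$ but not containing it, $\bP/N$ is diagonalized by matrices $\mathbf D_N$ such that $\mathbf D_N^{\pm1}$ and $\mathbf D_N'$ are bounded. The first column $z$ of $\mathbf D_N^{-1}\Psi$ satisfies $z'=(w^{-1}\sqrt{h_N}\,\sigma_3+\mathcal O(1))z$, so
\[
\big|\dd\log|z|\big|\le\big|\re(\sqrt{h_N}\,\dd w/w)\big|+\mathcal O(|\dd w|).
\]
It follows that $V_1$ is Lipschitz there and constant along the curves $\re(\sqrt h\,\dd w/w)=0$. By \eqref{Vv}, $V_1=\rho$ on this disc. The holomorphic function $4w^2\varphi/h=(2w\partial\rho)^2/h$ is therefore real, hence constant. Its value at $w=0$ is $1$. \qed

\medskip
\noindent\textbf{\emph{Proof of Proposition \ref{prop5}.}}
Take $\mu=1$. From \eqref{VV}, \eqref{Vv} and $\psi_2(w)=\psi_1(-w)$ we see that $s$ is odd, $\rho\le G$ and $-2G\le\psi_1\le0$. Off the origin, $\rho$ is subharmonic and $\rho-|s|$ is superharmonic. On an open set where $\rho=0$, the function $s$ is harmonic and $h=(2w\partial s)^2$. So the zeros of odd multiplicity with $\re\Lambda>0$ come from points in the closure of $\{\rho>0\}$.

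\emph{Step 1. If $r<1$ and $|h|\ge10^4$ on $r/2\le|w|\le r$, then $\rho=0$ on $|w|\ge7r/8$.}
Suppose that $\rho>0$ somewhere in $5r/8<|w|<7r/8$, and choose a point there at which $\rho$ takes a regular value $\gamma>0$. The level set $\{\rho=\gamma\}$ is compact, and the integral of $|\nabla\rho|$ over it is $2\pi$ by the divergence theorem. Its component through the chosen point surrounds $0$. Otherwise $\rho\le\gamma\le\rho-|s|$ inside that component, which would give $\varphi\equiv0$. So the component has length at least $r/8$ in $r/2\le|w|\le r$, and along this part $|\nabla\rho|=|h|^{1/2}/|w|\ge100/r$. This contradicts the value $2\pi$. Thus $\rho=0$ on the smaller annulus, and also outside it by the maximum principle.

\emph{Step 2. An estimate for $h$.} Let $r\le\frac12$ and $B=|Z|r+|T|r^3$. On $|w|\le r$ we have $g=Z+\mathcal O((|Z|+|T|)r^2)$ and $f=\mathcal O(B)$. The bounds on $\psi_1$ show that $-\psi_1$ is the Green potential of a measure of mass at most $2$. So the mean of $|\nabla\psi_1|$ over $|w|<r$ is $\mathcal O(1/r)$. Hence, at some point with $r/2<|w|<r$,
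\[
h=(2w\partial v_1)^2=(f-1+2w\partial\psi_1)^2=(f+\mathcal O(1))^2 .
\]
At this point $C=\mathcal O((1+B)/r^2)$. By \eqref{Om}, $|h-f^2|\le2|f|+1$ on the imaginary axis, so the coefficients of $C$ are $\mathcal O(1+|Z|+|T|)$. The bound on $C$ therefore extends to the whole disc $|w|\le r$, and
\begin{equation}\label{hest}
h=1+f^2+\mathcal O\big((1+B)|w|^2/r^2\big),\qquad |w|\le r,
\end{equation}
with an absolute constant.

\emph{Step 3. The outer bound.} Let $|Z|>K(1+|T|^{1/3})$ with $K\ge1$, and take $r=\epsilon\min(1,|Z/T|^{1/2})$. Then $|Z|r\ge\epsilon K$ and $B\le2|Z|r$. Fix $\epsilon$ small and then $K$ large. By \eqref{hest},
\[
|h-1-4Z^2w^2|\le2|Zw|^2,\qquad |w|\le r .
\]
So Step 1 applies, and Rouch\'e's theorem gives exactly one zero of $h$, as a function of $w^2$, in $|w|<r$. The point is not in $\LL$.

\emph{Step 4. The inner bound.} It suffices to show that any sequence with $|T|\to\infty$ and $Z=o(|T|^{1/3})$ has a subsequence in $\LL$. Put $\zeta=2T^{1/3}w$. Then $f\to12\zeta^3$, and the bounds on $C$ in Step 2 give, along a subsequence,
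\[
h\longrightarrow h_\infty=1+c_0\zeta^2+144\zeta^6
\]
locally uniformly, for some constant $c_0$. By Step 1, $\rho=0$ outside a fixed disc in the $\zeta$-plane. By Proposition \ref{prop2}(ii) and the oddness of $s$, a further subsequence of $(s,\rho)$ converges locally uniformly in $\mathbb C\setminus\{0\}$. The limit has the form of Proposition \ref{prop2}(iii) for $\dd\xi^2=h_\infty\dd\zeta^2/\zeta^2$. Near infinity it satisfies $\rho=0$ and $s=\pm\re(4\zeta^3)+\mathrm{const}+o(1)$.

Apply \eqref{M} to this limit with $V_j(\zeta)=v_j(\ee^{2\pi\ii/3}\zeta)$. The function $M$ is continuous off $0$. It is bounded near $0$, since $|\nabla v_j|=\mathcal O(1/|\zeta|)$, and it tends to $0$ at infinity. Hence $M\le0$. Rotating three times gives $V_j=v_j$. So $h_\infty$ is invariant under the rotation, and $c_0=0$. Then $h_\infty$ has three simple zeros in $\zeta^2$. Eventually $h$ has three simple zeros near $\Lambda=1$ and three near $\Lambda=-1$. \qed

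\medskip
\noindent\textbf{\emph{Proof of Theorem \ref{thm2}.}}
(i) Outside $\LL$ we can write $h=m^2h_0$, where $m$ is a cubic and $h_0=(\Lambda-\beta)^2-\kappa$. Split the complement of $\LL$ into finitely many measurable sets according to the multiplicities of the zeros of $h$. Almost every point is a density point of its set and a point of differentiability of $\nabla\Phi$. There, for $j=X,Y,T$, the derivative $\partial_jh$ is tangent to the manifold of polynomials with the given multiplicities. So it vanishes to order at least $n-1$ at each zero of order $n$, and $m$ divides $\partial_jh$. Also $\partial_jh(\pm1)=0$, while $m(\pm1)\ne0$.

Let $\omega=\sqrt h\,\dd\Lambda/(\Lambda^2-1)$, with $\sqrt h\sim f$ and $\sqrt{h_0}\sim\Lambda$ at infinity. By the above, $\partial_j\omega$ is a polynomial times $\dd\Lambda/\sqrt{h_0}$. From \eqref{h}, near infinity,
\[
\omega=\dd\Big(\theta-\frac{\Phi_X}{2\Lambda}+\frac{\ii\Phi_Y}{8\Lambda^2}-\frac{\Phi_T+3\Phi_X}{24\Lambda^3}+\mathcal O(\Lambda^{-4})\Big).
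\]
Thus $\partial_j\omega$ has no residue there, so it is the differential of a polynomial times $\sqrt{h_0}$. The positive powers of $\Lambda$ determine this polynomial:
\[
\partial_X\omega=\dd\sqrt{h_0},\qquad \partial_Y\omega=2\ii\,\dd\big((\Lambda+\beta)\sqrt{h_0}\big).
\]
Comparing the negative powers now gives
\[
\Phi_{XX}=\kappa-1,\qquad \Phi_{XT}=12\kappa\beta^2+3\kappa(\kappa-1),\qquad \Phi_{YY}=-16\kappa\beta^2-2(\kappa^2-1).
\]
Therefore $4\Phi_{XT}+3\Phi_{YY}=6(\kappa-1)^2$, that is, $\delta=0$. The strong convergence follows.

(ii) Suppose that a local limit $|q|^2-1$ from Proposition \ref{prop4}(iii) is constant on a cube. By \eqref{nls}, either $q=0$ there or its phase is linear in $x$. For fixed $y,t$, a diagonal gauge transformation then turns $\bB_x$ into a traceless matrix $\mathbf V$ independent of $x$, with $\mathbf V^2=h_0\mathbb I$ for a monic quadratic $h_0$. Let $\mathbf Q$ be the transform of $\bP_\infty$, so that $\mathbf Q_x=[\mathbf V,\mathbf Q]$. The polynomial $\mathbf Y=[\mathbf V,\mathbf Q]$ satisfies $\mathbf Y_{xx}=4h_0\mathbf Y$, and comparing degrees in $\Lambda$ gives $\mathbf Y=0$. So $\mathbf Q$ is a rational multiple of $\mathbf V$, and $h$ has at most two zeros of odd multiplicity.

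Now take a compact subset of $\LL$ and a compact neighbourhood $\mathcal K\subset\LL$ of it. By the last paragraph and compactness, there is $\gamma>0$ such that, for large $N$, the variance of $u_N$ is at least $\gamma$ on every unit cube centred in $N\mathcal K$. Tile a dilated cube $NQ$, $Q\subset\mathcal K$, by unit cubes and let $N\to\infty$. For every constant $a$ we obtain
\[
\frac1{|Q|}\int_Q\big(\delta+(\Phi_{XX}-a)^2\big)\ge\gamma .
\]
Shrinking $Q$ to a Lebesgue point, with $a$ the value of $\Phi_{XX}$ there, gives $\delta\ge\gamma$ almost everywhere on the given subset. The last statement of the theorem is Proposition \ref{prop5}. \qed

\end{document}
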